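# Beating 1/2 for Prophet Secretary Matching with Edge Arrivals

Claude

*Autonomous unpublished manuscript*

In *prophet secretary matching with edge arrivals*, the edges of a known graph have independent random weights with known distributions. They arrive in uniformly random order and reveal their weights. An online algorithm must accept or reject each edge on arrival while keeping a matching, and it competes with the expected maximum-weight matching.

MacRury, Ma, and Grammel obtained competitive ratios of $0.474$ for general graphs and $0.478$ for bipartite graphs using contention resolution. They also proved that this approach cannot exceed $1/2$. We give a polynomial-time algorithm that is $0.505$-competitive on every simple graph, bipartite or not.

## 1 Introduction

Many matching markets learn the value of a possible match only when the opportunity appears, and must decide on it at once. We study this situation when opportunities appear in random order. We are given a simple graph $G=(V,E)$ and, for each edge $e$, the distribution of a nonnegative weight $W_e$. The weights are independent. When $e$ arrives, we see $W_e$ and either add $e$ to our matching or discard it for good. Our benchmark is a *prophet*, who sees all weights and takes a maximum-weight matching.

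The known algorithms for this problem come from *random-order contention resolution schemes*. Such a scheme receives a fractional matching $\mathbf x$. Each edge is active independently with probability $x_e$, and the scheme must match active edges so that each $e$ is selected with probability at least $c\,x_e$. This gives competitive ratio $c$. Brubach et al. [3] obtained $c=0.432$, and Pollner et al. [21] obtained $0.45$. To our knowledge, the best published bounds are those of MacRury, Ma, and Grammel [20]: $0.474$ in general and $0.478$ for bipartite graphs. Ma, MacRury, and Nuti [19] reached $1/2$ in the limit where all $x_e$ tend to zero.

This line of work cannot pass $1/2$. On $K_{n,n}$ with $x_e=1/n$, no online algorithm matches more than $(1/2+o(1))n$ edges in expectation [20]. That example does not determine whether the prophet itself can be approximated beyond $1/2$. We show that it can.

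> **Main Theorem.** (See Theorem 1.) Prophet secretary matching with edge arrivals has a polynomial-time $0.505$-competitive algorithm on all simple graphs.

The theorem separates the prophet benchmark from the standard ex-ante relaxation, which imposes the matching constraints only in expectation. We do not determine the optimal ratio, and we have not optimized the constant.

### 1.1 Our Techniques

We build on the idea that Derakhshan and Farhadi [6] used to pass $1-1/e$ for bipartite query-commit matching. They shrink large LP values with a transformation function and then compare each transformed value with the probability that the edge exists. When this ratio is small, the edge has unused probability that can be exploited. When it is large, the edge is *heavy*, and the LP constraints prevent heavy edges from filling a vertex.

Their algorithm exploits the unused probability by returning to the edges left over from a first round. We can neither choose the order nor return to an edge. We also lack a base algorithm that attains $1/2$ on general graphs, so an arbitrarily small gain would not suffice.

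**The LP.** We use the LP of Gamlath, Kale, and Svensson [14], with one variable for each *outcome* $(e,w)$, meaning that edge $e$ has weight $w$. For every set of outcomes at a vertex, it bounds their total value by the probability that one of them occurs.

**Our rounding procedure.** We split time into a short first round and a long second round. A transformation of the LP solution sets the rate at which each outcome should propose in the second round. For an edge of small LP value, this rate is about $1.8$ times the value. An outcome that does not occur often enough to sustain its rate is heavy, and we call the unserved part of its value its *overflow*. The first round is reserved for overflow. Throughout, a proposal is accepted whenever its endpoints are free.

The analysis rests on three properties.

- **(P1)** The total overflow at a vertex is at most $0.118$. First-round proposals therefore rarely conflict.
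- **(P2)** Each neighbor of an edge $uv$ has a good chance of being matched early, in proportion to its LP value outside $\{u,v\}$. This holds even after $u$ and $v$ are deleted.
- **(P3)** The logarithm of the probability that $u$ and $v$ are both free has a lower bound involving only the single-vertex probabilities in (P2).

**Beating $1/2$.** Properties (P2) and (P3) let us assign each edge a *charge* for the damage it does to adjacent edges. We prove that the charge is at most $0.387$ times the edge's LP value plus a quarter of its overflow. By (P1), the total charge at a vertex is then small enough for every outcome to be selected with probability at least $0.505$ times its LP value.

Several other ingredients have precedents. Constraints on sets of edges at a vertex go back to Costello, Tetali, and Tripathi [5], and Huang and Shu [18] use their Poisson form in online stochastic matching. Attenuating large edges in random-order matching is due to [3]. The observation that a competing edge may itself be blocked is used in [21, 20], and we take from [20] the idea of padding the graph to make it fractionally regular. Chen et al. [4] use time-dependent activation rates for vertex arrivals.

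### 1.2 Further Related Work

Esfandiari et al. [9] introduced the single-item prophet secretary problem and proved the ratio $1-1/e$, which Azar, Chiplunkar, and Kaplan [2] first improved. Ehsani et al. [7] extended $1-1/e$ to matroids and to bipartite matching with one-sided vertex arrivals. That bound has since been passed for vertex arrivals [4] and for matroids [8]. Neither result covers edge arrivals, where an edge competes with earlier decisions at both endpoints.

For edges arriving in adversarial order, Gravin and Wang [15] obtained $1/3$ for bipartite graphs, and Ezra et al. [10] obtained $0.337$ for general graphs. These were improved to $(3-\sqrt5)/2$ [1] and $0.344$ [20], respectively.

With random edge arrivals and no distributional information, the ratio $1/4$ is achievable for weighted graphs [11], and $1/2$ can be beaten for unweighted graphs [17]; see also [13]. Feng, Li, and Wu [12] study a different model in which the arriving edges are drawn i.i.d. from a known distribution.

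## 2 Preliminaries

Each $W_e$ has finite support and is given by the probabilities $p_{e,w}=\Pr[W_e=w]>0$. Let $\mathrm{OPT}$ be the weight of a maximum-weight matching. An algorithm is *$c$-competitive* if its expected weight is at least $c\,\mathbb E[\mathrm{OPT}]$.

We may assume that edges arrive at independent uniform times in $[0,1]$. To arrange this, the algorithm draws $|E|$ uniform numbers and assigns the $i$-th smallest to the $i$-th arrival.

**General notations.** We write $E_u$ for the edges at $u$, and $a^+=\max(a,0)$. For a vector $\mathbf x$ and an index set $N$, we write $x(N)=\sum_{i\in N}x_i$. Two distinct edges are *adjacent* if they share an endpoint. The *first round* is the interval $[0,0.24]$, and the *second round* is $(0.24,1]$. We parametrize the second round by
$$t(s)=0.24+0.76\,s,\qquad s\in[0,1].$$

**Fact 2.1.** *Let $a>0$ and $r=a/0.9$. For every $x\ge0$,*
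$$\frac{\exp(ax)}{1+0.9x}\ge r\exp(1-r).$$

*Proof.* Apply $\exp(z-1)\ge z$ to $z=r(1+0.9x)=r+ax$. ∎

**Organization of the paper.** Section 3 gives the LP and Section 4 the algorithm. Section 5 proves (P1)–(P3), and Section 6 derives the competitive ratio. Three elementary inequalities are proved in Appendix A.

## 3 The Linear Program

Let $\Omega_u$ be the set of outcomes $(e,w)$ with $e\in E_u$. For $F\subseteq\Omega_u$, let $F_e$ consist of the outcomes in $F$ that belong to edge $e$. The LP is

$$
\begin{aligned}
\max\quad&\sum_{e,w}w\,x_{e,w}\\
\text{s.t.}\quad&x(F)\le 1-\prod_{e\in E_u}\bigl(1-p(F_e)\bigr)&&\forall u\in V,\ F\subseteq\Omega_u,\\
&x_{e,w}\ge0&&\forall (e,w).
\end{aligned}
\tag{LP}
$$

**Lemma 3.1** (cf. [14]). *The optimum of (LP) is at least $\mathbb E[\mathrm{OPT}]$, and an optimal solution can be computed in polynomial time.*

*Proof.* Let $x_{e,w}$ be the probability that $W_e=w$ and the prophet selects $e$. The prophet selects at most one edge at $u$. Hence $x(F)$ is at most the probability that some outcome in $F$ occurs, which is the right-hand side of the constraint. This solution has value $\mathbb E[\mathrm{OPT}]$.

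The probability of a union of events is submodular in the set of events. We can therefore separate the constraints by submodular minimization and solve the LP by the ellipsoid method, both in polynomial time [16]. ∎

Fix a feasible solution and write $x_e=\sum_wx_{e,w}$. Taking $F$ to be a singleton gives $x_{e,w}\le p_{e,w}$. Taking $F=\Omega_u$ gives $x(E_u)\le1$.

## 4 The Rounding Procedure

We first transform the LP solution and pad the graph. We then describe the online algorithm.

### 4.1 The Transformation and the Dummy Edges

Our transformation function is
$$g(x)=\frac{x}{5/9+x/2}=\frac{1.8x}{1+0.9x}.$$
We divide $g(x_e)$ among the outcomes of $e$ in proportion to their values:
$$\tilde x_{e,w}=\frac{x_{e,w}}{5/9+x_e/2}.$$

**Definition 4.1** (overflow). An outcome is *heavy* if $\tilde x_{e,w}>p_{e,w}$. The *overflow* of an outcome is
$$o_{e,w}=\Bigl(x_{e,w}-p_{e,w}\bigl(\tfrac59+\tfrac{x_e}2\bigr)\Bigr)^+,$$
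and the overflow of an edge is $o_e=\sum_wo_{e,w}$.

Exactly the heavy outcomes have positive overflow. Since $x_{e,w}\le p_{e,w}$, we have
$$o_{e,w}\le\tfrac49\,p_{e,w},\qquad o_e\le x_e\bigl(\tfrac49-\tfrac{x_e}2\bigr)^+. \tag{1}$$

**Definition 4.2** (dummy edges). To form $G^+$, add a disjoint copy of $G$ with the same values $x_e$. Join each vertex $u$ to its copy by an edge of value $1-x(E_u)$. All added edges are *dummy edges* and have overflow zero.

The graph $G^+$ is simple, and the values at each of its vertices sum to exactly one. From now on, $E_u$ and adjacency refer to $G^+$.

### 4.2 Improving Over the Ratio 1/2

Define the increasing function
$$b(x)=0.76\,g(x)=\frac{1.368\,x}{1+0.9x}.$$
It satisfies $b(x)\le0.72$ on $[0,1]$.

> **Algorithm 1.** $\mathsf{TwoRounds}(G,\mathbf x)$
>
> 1. Construct $G^+$ and let $M=\emptyset$.
> 2. Independently for each dummy edge $f$, with probability $b(x_f)$, schedule a proposal of $f$ at a uniform time in the second round.
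> 3. When an edge $e$ of $G$ arrives with weight $w$, it proposes with probability
>    - $\frac94\,o_{e,w}/p_{e,w}$ in the first round;
>    - $\min\{1,\tilde x_{e,w}/p_{e,w}\}$ in the second round.
> 4. Process all proposals in time order. Add a proposing edge to $M$ if neither endpoint is covered by $M$.
> 5. Accept exactly the edges of $G$ that are added to $M$.

By (1), the probabilities in Line 3 are at most one. The algorithm is online, since it simulates the dummy proposals itself.

The *clock* $Y_e$ of an edge is the time at which it proposes, with $Y_e=\infty$ if it never does. The next observation follows from the algorithm and the identity
$$\min\{p_{e,w},\tilde x_{e,w}\}=\frac{x_{e,w}-o_{e,w}}{5/9+x_e/2}.$$

**Observation 4.3.** *The clocks are independent. An edge $e$ of $G$ has weight $w$ and proposes in the first or second round with respective probabilities*
$$\alpha_{e,w}=0.54\,o_{e,w},\qquad \beta_{e,w}=\frac{1.368\,(x_{e,w}-o_{e,w})}{1+0.9x_e}.$$
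*Given either event, $Y_e$ is uniform in that round and independent of the other clocks. Every edge of $G^+$ satisfies*
$$\Pr[Y_e\le t(s)]=\alpha_e+\beta_es,\qquad\text{where}\quad \alpha_e=0.54\,o_e,\quad \beta_e=\frac{1.368\,(x_e-o_e)}{1+0.9x_e}.$$

We can now state our result.

**Theorem 1** (Main Theorem). *For every simple graph $G$ and feasible solution $\mathbf x$ of (LP), the algorithm $\mathsf{TwoRounds}$ satisfies*
$$\Pr[e\text{ is accepted and }W_e=w]\ge0.505\,x_{e,w}$$
*for every outcome $(e,w)$. With an optimal $\mathbf x$, it is a polynomial-time $0.505$-competitive algorithm.*

## 5 Properties of TwoRounds

We begin with (P1). This is where we use the set constraints of the LP, and it explains the term $x/2$ in the transformation.

**Lemma 5.1.** *Every vertex $u$ of $G^+$ satisfies $o(E_u)\le0.118$.*

*Proof.* Only edges of $G$ have overflow. Number those at $u$ as $1,\dots,k$. Let $\xi_i$ and $\pi_i$ be the total LP value and total probability of the heavy outcomes of edge $i$. Choose the numbering so that $\pi_1\le\dots\le\pi_k$. Since $x_i\ge\xi_i$,
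$$o_i=\xi_i-\pi_i\bigl(\tfrac59+\tfrac{x_i}2\bigr)\le\xi_i\bigl(1-\tfrac{\pi_i}2\bigr)-\tfrac59\pi_i.$$

Put $Q_i=\prod_{j\le i}(1-\pi_j)$ and $L_i=\sum_{j\le i}\pi_j$, so $Q_i\le\exp(-L_i)$. The LP constraint for the heavy outcomes of the first $i$ edges gives
$$\sum_{j\le i}\xi_j\le1-Q_i=\sum_{j\le i}Q_{j-1}\pi_j.$$
The coefficients $1-\pi_i/2$ are positive and nonincreasing. Summation by parts therefore yields
$$
\begin{aligned}
\sum_i\xi_i\bigl(1-\tfrac{\pi_i}2\bigr)
&\le\sum_iQ_{i-1}\pi_i\bigl(1-\tfrac{\pi_i}2\bigr)
=\sum_iQ_{i-1}\int_0^{\pi_i}(1-z)\,dz\\
&\le\sum_i\int_0^{\pi_i}\exp(-L_{i-1}-z)\,dz
=1-\exp(-L_k).
\end{aligned}
$$
Thus $o(E_u)\le1-\exp(-L_k)-\frac59L_k$. The right-hand side is largest at $L_k=\ln1.8$, where it equals $\frac49-\frac59\ln1.8<0.118$. ∎

Set
$$\delta=0.54\cdot0.118=0.06372,$$
so that $\alpha(E_u)\le\delta$ for every $u$.

We will also run the greedy rule of Line 4 on subgraphs $H$ of $G^+$, using the same clocks. An edge is *isolated in $H$* if its clock is finite and precedes the clocks of all adjacent edges of $H$. An isolated edge joins the greedy matching of $H$ when it proposes.

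**Lemma 5.2.** *Conditioned on proposing in the first round, an edge of $H$ is isolated in $H$ with probability at least $1-\delta$.*

*Proof.* Its clock is $0.24r$, with $r$ uniform in $[0,1]$. By a union bound, some adjacent edge has an earlier clock with probability at most $2\delta r$. Average over $r$. ∎

For the second round we need the following claim, proved in Appendix A.

**Claim 5.3.** *For every edge $f$ and $s\in[0,1]$,*
$$1-\alpha_f-\beta_fs\ge(1-\alpha_f)\exp(-1.368\,x_fs).$$

We will need only one weighted average over the second round. Let $\sigma\in[0,1]$ be an auxiliary random variable with density $\exp(-2s)/\kappa$, where
$$\kappa=\frac{1-\exp(-2)}2=0.432332\ldots$$
Write $m_k=\mathbb E[\sigma^k]$. Integration by parts gives $m_k=\frac k2m_{k-1}-\frac1{\exp(2)-1}$, and hence
$$m_1=0.343482\ldots,\quad m_2=0.186964\ldots,\quad m_3=0.123929\ldots,\quad m_4=0.091341\ldots$$
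The next claim is also proved in Appendix A.

**Claim 5.4.** *For every $x\in[0,1]$,*
$$\frac{1.368}{1+0.9x}\;\mathbb E_\sigma\int_0^\sigma\!\!\int_0^s\exp\bigl(-2.736(1-x)r\bigr)\,dr\,ds\ge0.0651.$$

For the rest of this section, fix an edge $e=uv$ and let $H=G^+-u-v$. For a vertex $y$ of $H$, let $T_y$ be the time at which the greedy rule on $H$ matches $y$, or $\infty$ if it never does. Put
$$q_y(s)=\Pr[T_y\le t(s)].$$
We give absent edges the values $x=o=\alpha=\beta=0$. The following lemma is (P2).

**Lemma 5.5.** *Let $J=0.0609$. Every vertex $y$ of $H$ satisfies*
$$\mathbb E_\sigma\int_0^\sigma q_y(s)\,ds\ge J\,(1-x_{uy}-x_{vy}).$$

*Proof.* Let $N$ be the set of edges of $H$ at $y$. Write $X=x(N)$ and $O=o(N)$. By the padding, $X=1-x_{uy}-x_{vy}$.

At most one edge of $N$ is isolated in $H$. So $q_y(s)$ is at least the sum, over $f\in N$, of the probability that $f$ is isolated and $Y_f\le t(s)$. By Lemma 5.2, first-round proposals contribute at least $0.54(1-\delta)O$.

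Now suppose that $f=yz$ has clock $t(r)$. The other edges of $H$ at each endpoint have total value at most $1-x_f$. Their $\alpha$-values sum to at most $0.54\,O$ at $y$ and at most $\delta$ at $z$. By independence and Claim 5.3, $f$ is isolated with probability at least
$$(1-0.54\,O)(1-\delta)\exp\bigl(-2.736(1-x_f)r\bigr).$$
Consequently,
$$\frac{q_y(s)}{1-\delta}\ge0.54\,O+(1-0.54\,O)\sum_{f\in N}\beta_f\int_0^s\exp\bigl(-2.736(1-x_f)r\bigr)\,dr.$$
Integrate, substitute the formula for $\beta_f$, and apply Claim 5.4:
$$
\begin{aligned}
\frac1{1-\delta}\,\mathbb E_\sigma\int_0^\sigma q_y(s)\,ds
&\ge0.54\,m_1O+0.0651\,(1-0.54\,O)(X-O)\\
&\ge0.0651\,X+(0.54\,m_1-1.54\cdot0.0651)\,O&&\text{since }X\le1\\
&\ge0.0651\,X.
\end{aligned}
$$
Finally, $0.0651(1-\delta)>0.0609$. ∎

Let $P_e(s)$ be the probability that $e$ joins $M$ given $Y_e=t(s)$. The next lemma is (P3). It allows arbitrary correlations among the times $T_y$.

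**Lemma 5.6.** *We have $P_e(s)\ge\exp(-h_e(s))$, where*
$$h_e(s)=\sum_{y\in V(H)}\ \sum_{f\in\{uy,vy\}}\Bigl(-\ln(1-\alpha_f-\beta_fs)-\beta_f\int_0^sq_y(r)\,dr\Bigr).$$

*Proof.* Write $t=t(s)$ and $R_f(z)=\Pr[Y_f\le z]$. Consider the event that $Y_f>\min(t,T_y)$ for every edge $f$ joining $\{u,v\}$ to a vertex $y$ of $H$.

On this event, the greedy runs on $G^+$ and $H$ accept the same edges before time $t$. This follows by induction over the proposals. An edge of $H$ receives the same decision in both runs. An edge from $\{u,v\}$ to $y$ that proposes before $t$ finds $y$ already matched. Thus $u$ and $v$ are free at time $t$, and $e$ joins $M$.

The times $T_y$ depend only on the clocks in $H$. Conditioning on those clocks and then applying Jensen's inequality gives
$$P_e(s)\ge\mathbb E\prod_{y,f}\bigl(1-R_f(\min(t,T_y))\bigr)\ge\exp\Bigl(\sum_{y,f}\mathbb E\ln\bigl(1-R_f(\min(t,T_y))\bigr)\Bigr).$$
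The function $z\mapsto\ln(1-z)+z$ is decreasing, so
$$
\begin{aligned}
\ln\bigl(1-R_f(\min(t,T_y))\bigr)
&\ge\ln(1-R_f(t))+R_f(t)-R_f(\min(t,T_y))\\
&\ge\ln(1-\alpha_f-\beta_fs)+\beta_f\int_0^s\mathbf 1[T_y\le t(r)]\,dr.
\end{aligned}
$$
Taking expectations proves the lemma. ∎

## 6 Analysis of TwoRounds

Lemma 5.2 shows that the first round serves the overflow. It remains to show that the second round serves the rest of each outcome's value.

For an edge with value $x$ and overflow $o$, put $\alpha=0.54\,o$ and $\beta=1.368(x-o)/(1+0.9x)$, as before. Define its *charge* by
$$D(x,o)=\mathbb E_\sigma\bigl[-\ln(1-\alpha-\beta\sigma)\bigr]-J\beta(1-x)+Jx\,b(x).$$
The first term measures the damage the edge would do if its far endpoint were always free. The second is a discount because that endpoint may be matched elsewhere. The third pays for triangles.

The following claim is proved in Appendix A. By (1), it applies to every edge of $G^+$.

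**Claim 6.1.** *If $0\le x\le1$ and $0\le o\le x(\frac49-\frac x2)^+$, then*
$$D(x,o)\le0.387\,x+0.25\,o.$$

**Lemma 6.2.** *Every edge $e=uv$ satisfies $\mathbb E_\sigma[h_e(\sigma)]\le0.774(1-x_e)+0.059$.*

*Proof.* Consider a vertex $y\notin\{u,v\}$. Write $x,\beta$ for the parameters of $uy$ and $x',\beta'$ for those of $vy$. By Lemma 5.5, the two terms of $\mathbb E_\sigma[h_e(\sigma)]$ involving $q_y$ sum to at most
$$-J(\beta+\beta')(1-x-x')=-J\beta(1-x)-J\beta'(1-x')+J(\beta x'+\beta'x).$$
We have $\beta\le b(x)$ and $\beta'\le b(x')$. Since $b$ is increasing,
$$\beta x'+\beta'x\le b(x)x'+b(x')x\le x\,b(x)+x'b(x').$$
Summing over $y$ gives
$$\mathbb E_\sigma[h_e(\sigma)]\le\sum_{f\text{ adjacent to }e}D(x_f,o_f).$$
The edges adjacent to $e$ have total value $2(1-x_e)$. By Lemma 5.1, their total overflow is at most $0.236$. Claim 6.1 finishes the proof. ∎

**Lemma 6.3.** *Every edge $e$ satisfies*
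$$\frac{1.368}{1+0.9x_e}\int_0^1P_e(s)\,ds\ge0.505.$$

*Proof.* By the definition of $\sigma$,
$$
\begin{aligned}
\int_0^1P_e(s)\,ds
&\ge\kappa\,\mathbb E_\sigma\exp\bigl(2\sigma-h_e(\sigma)\bigr)&&\text{by Lemma 5.6}\\
&\ge\kappa\exp\bigl(2m_1-\mathbb E_\sigma[h_e(\sigma)]\bigr)&&\text{by Jensen's inequality}\\
&\ge\kappa\exp(2m_1-0.833)\exp(0.774\,x_e)&&\text{by Lemma 6.2.}
\end{aligned}
$$
Fact 2.1 with $a=0.774$ gives
$$\frac{\exp(0.774\,x_e)}{1+0.9x_e}\ge0.86\exp(0.14).$$
The quantity in the lemma is therefore at least
$$1.368\cdot0.86\cdot\kappa\exp(2m_1-0.693)\ge0.5086\exp(-0.0061)>0.505.\qquad∎$$

We now combine the two rounds.

*Proof of Theorem 1.* Fix an outcome $(e,w)$. By Observation 4.3, Lemma 5.2 with $H=G^+$, and Lemma 6.3,
$$
\begin{aligned}
\Pr[e\text{ is accepted and }W_e=w]
&\ge(1-\delta)\,\alpha_{e,w}+\beta_{e,w}\int_0^1P_e(s)\,ds\\
&\ge0.54(1-\delta)\,o_{e,w}+0.505\,(x_{e,w}-o_{e,w})\\
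&\ge0.505\,x_{e,w}.
\end{aligned}
$$
The last step uses $0.54(1-\delta)>0.5055$.

Multiplying by $w$ and summing over outcomes shows that the expected accepted weight is at least $0.505$ times the LP value of $\mathbf x$. Lemma 3.1 gives the competitive ratio and shows that an optimal $\mathbf x$ can be found in polynomial time. The remaining steps of the algorithm also take polynomial time. ∎

## A Omitted Proofs

### A.1 Omitted Proofs of Section 5

*Proof of Claim 5.3.* Drop the subscript $f$. The case $x=0$ is immediate, so assume $x>0$. Since $\alpha=0.54\,o\le o/x$, we have
$$\beta=(1-o/x)\,b(x)\le(1-\alpha)\,b(x).$$
Hence $1-\alpha-\beta s\ge(1-\alpha)(1-b(x)s)$.

Put $z=1.368x$. It remains to show that $1-b(x)s\ge\exp(-zs)$. By convexity of the exponential, it suffices to check $s=1$. The standard inequality $a\coth a\le1+a^2/3$ gives
$$\frac z{1-\exp(-z)}=\frac z2+\frac z2\coth\frac z2\le1+\frac z2+\frac{z^2}{12}\le1+0.84x.$$
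Therefore $1-\exp(-z)\ge z/(1+0.9x)=b(x)$. ∎

*Proof of Claim 5.4.* Put $\lambda=2.736(1-x)$. The expected double integral equals
$$\mathbb E_\sigma\int_0^\sigma(\sigma-r)\exp(-\lambda r)\,dr.$$
This integrates $\exp(-\lambda r)$ against a positive measure with total mass $m_2/2$ and first moment $m_3/6$. By Jensen's inequality, it is at least
$$\frac{m_2}2\exp\Bigl(-\frac{\lambda m_3}{3m_2}\Bigr)\ge\frac{m_2}2\exp\bigl(-0.605(1-x)\bigr).$$
Apply Fact 2.1 with $a=0.605$, so that $a/0.9=121/180$. The quantity in the claim is at least
$$0.684\,m_2\cdot\frac{121}{180}\exp\Bigl(0.395-\frac{121}{180}\Bigr)\ge0.12788\cdot0.5094>0.0651.\qquad∎$$

### A.2 Omitted Proofs of Section 6

*Proof of Claim 6.1.* The case $x=0$ is immediate. For fixed $x>0$, both $\alpha$ and $\beta$ are affine in $o$, so $D(x,o)$ is convex in $o$. It suffices to check the two endpoints of the allowed interval. We use
$$m_1\le0.3435,\qquad m_2\le0.187,\qquad m_3\le0.124,\qquad m_4\le0.0914.$$

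**Case 1: $o=0$.** Here $\alpha=0$ and $\beta=b(x)\le0.72$. For $0\le R\le0.72$, the power series of the logarithm gives
$$-\ln(1-R)\le R+\frac{R^2}2+\frac{R^3}3+\frac{R^4}{4\cdot0.28}.$$
Thus
$$\mathbb E_\sigma[-\ln(1-\beta\sigma)]\le\beta\bigl(0.3435+0.0935\beta+0.0414\beta^2+0.083\beta^3\bigr).$$
Since $\beta=x(1.368-0.9\beta)$,
$$
\begin{aligned}
0.0935\beta+0.0414\beta^2+0.083\beta^3
&=x(1.368-0.9\beta)(0.0935+0.0414\beta+0.083\beta^2)\\
&\le x\bigl(0.128-\beta\,(0.027-0.077\beta+0.074\beta^2)\bigr)\\
&\le0.128\,x.
\end{aligned}
$$
The last step holds because the inner quadratic has negative discriminant. The remaining terms of $D(x,0)$ equal $-J\beta(1-2x)$. Therefore
$$D(x,0)\le\beta\,(0.2826+0.2498x)\le0.2826\,\beta\,(1+0.9x)=0.2826\cdot1.368\,x<0.387\,x.$$

**Case 2: $o=x(\frac49-\frac x2)$ and $x\le\frac89$.** Put $a=0.24-0.27x\ge0$ and $Z=a+0.76\sigma$. Then $\alpha=ax$ and $\beta=0.76x$, so
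$$\alpha+\beta\sigma=xZ\le x(1-0.27x)\le0.6756.$$
The function $(-\ln(1-R)-R-R^2/2)/R^3$ is increasing, and its value at $R=0.6756$ is below $0.72$. Hence
$$\frac{D(x,o)}x\le\mathbb E[Z]+\frac x2\,\mathbb E[Z^2]+0.72\,x^2\,\mathbb E[Z^3]-0.76J(1-x)+J\,b(x). \tag{2}$$

The moment bounds give
$$
\begin{aligned}
\mathbb E[Z]&\le a+0.2611=0.5011-0.27x,\\
\mathbb E[Z^2]&\le a^2+0.5222a+0.1081=0.291028-0.270594x+0.0729x^2,\\
\mathbb E[Z^3]&\le a^3+0.784a^2+0.3241a+0.0545.
\end{aligned}
$$
Multiply the last inequality by $0.27x=0.24-a$ and discard the negative terms of degrees three and four. This gives
$$0.27x\,\mathbb E[Z^3]\le0.01308+0.0233a-0.1359a^2\le0.01408.$$
So the third term of (2) is at most $0.0376x$. Also, $b$ is concave, and its tangent at $5/9$ gives $b(x)\le0.608x+0.169$.

Substituting these bounds and $J=0.0609$ into (2), we obtain
$$\frac{D(x,o)}x\le0.46511-0.00357x-0.1352x^2+0.0365x^3.$$
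On the other hand,
$$\frac{0.387x+0.25\,o}x\ge0.49811-0.125x.$$
It therefore suffices to show that
$$\psi(x)=0.033-0.12143x+0.1352x^2-0.0365x^3$$
is nonnegative on $[0,1]$. It is convex there, since $\psi''(x)=0.2704-0.219x>0$. Moreover, $\psi(0.6)=0.00093$ and $\psi'(0.6)=0.00139$. Its tangent at $0.6$ gives
$$\psi(x)\ge0.00093+0.00139\,(x-0.6)>0$$
for all $x\in[0,1]$, which proves the claim. ∎
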